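\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bfemph}[1]{\emph{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{A coin-counting proof of the \(\Delta+1\) bound for the additive chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A labeling of the vertices of a graph by positive integers is an additive coloring if the two ends of each edge see different totals on their neighborhoods.
Koutsoutis and Koutsoutis~\cite{KK26a} showed that such a labeling can be chosen from any lists of \(d(v)+1\) consecutive positive integers, so that \(\Delta+1\) labels always suffice.
We simplify their extremal argument to a count with no algebra and no cases: place one coin on an end of each edge, and compare what that coin sees from the two ends.
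The same count finds the coloring in at most \(\frac{1}{2}|E(G)|\Delta^{2}\) moves, wherever the lists begin.
\end{abstract}

\section{Introduction}

Throughout, \(G\) is a finite simple graph, \(d(v)\) is the degree of a vertex \(v\), and \(\Delta = \Delta(G)\) is the maximum degree.
Given a labeling \(f\) of \(V(G)\) by positive integers, the \bfemph{neighborhood sum} at \(v\) is
\begin{equation*}
 S_{f}(v) = \sum_{w \in N_{G}(v)} f(w)\text{.}
\end{equation*}
We call \(f\) an \bfemph{additive coloring} when no two adjacent vertices have the same neighborhood sum.
The smallest possible value of the largest label in such a coloring is the \bfemph{additive chromatic number} \(\eta(G)\).

These notions go back to Czerwi\'{n}ski, Grytczuk, and \.{Z}elazny~\cite{CGZ09}, who spoke of lucky labelings.
Akbari, Ghanbari, Manaviyat, and Zare~\cite{AGMZ13} obtained \(\eta(G) \leq \Delta^{2} - \Delta + 1\) for \(\Delta \geq 2\), even when the labels must come from lists.

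Koutsoutis and Koutsoutis~\cite{KK26a} brought the bound down to \(\Delta + 1\) by proving Theorem~\ref{thm:upper} below.
Nothing smaller is possible, because the labels in an additive coloring of \(K_{\Delta+1}\) must be distinct.
They later allowed arbitrary real lists of size \(d(v) + 1\)~\cite[Theorem~2.2]{KK26b}.
That extension is nonconstructive and depends on the Combinatorial Nullstellensatz and on Wu and Yang's proof~\cite{WY26} of Saxton's permanent conjecture.
The proof in~\cite{KK26a} is the simplest earlier one that we know.

We give a simpler proof of the full theorem of~\cite{KK26a}.
The extremal labeling is theirs.
Our contribution is to describe it by coins, so that the calculation making up the body of their proof is no longer needed.
This description also bounds the length of their local search for all lists of consecutive positive integers, whereas the bound in~\cite{KK26a} is stated for lists beginning at \(1\).

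\section{Proof of the upper bound}

The proof in~\cite{KK26a} adds to each label the outdegree in an orientation, chosen to minimize \(\Phi = \sum_{\{x,y\} \in E(G)} f(x)f(y)\).
Reversing an arc changes two labels at once, so the effect on \(\Phi\) is found by expanding products for three kinds of edges and combining the results.
If each arc is regarded as a coin on its tail, then \(\Phi\) counts pairs of coins and a reversal moves only one coin.
It is then enough to look at that coin.

The method of minimizing a count and moving one object is classical; see Lov\'{a}sz~\cite{Lov66} on vertex partitions.
Our move resembles Zykov's symmetrization~\cite{Zyk49}, applied to adjacent vertices, and the choice of an extremal end for every edge parallels the choice of signs in Bang's plank lemma~\cite{Ban51}.
The proof uses none of these results.

\begin{theorem}[Koutsoutis and Koutsoutis~\cite{KK26a}]\label{thm:upper}
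For every graph \(G\) and all positive integers \(a_{v}\), \(v \in V(G)\), some additive coloring \(f\) of \(G\) has
\begin{equation*}
 a_{v} \leq f(v) \leq a_{v} + d(v) \qquad \text{for all } v \in V(G)\text{.}
\end{equation*}
Taking every \(a_{v} = 1\) gives \(\eta(G) \leq \Delta(G) + 1\).
\end{theorem}
\begin{proof}
Put \(a_{v}\) coins on each vertex \(v\).
Give each edge one more coin, to be placed on one of its two ends.
Say that two coins \bfemph{clash} if they lie on adjacent vertices, and choose the ends so that the number of clashing pairs is least.
Let \(f(v)\) be the number of coins on \(v\), so that \(a_{v} \leq f(v) \leq a_{v} + d(v)\).

Take any edge \(\{u, v\}\), with its coin on \(u\), say.
This coin clashes with \(S_{f}(u)\) coins.
If it slid to \(v\), it would clash with all the \(S_{f}(v)\) coins now on neighbors of \(v\), \emph{except itself}.
No other coin moves, so minimality gives \(S_{f}(u) \leq S_{f}(v) - 1\).
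\end{proof}

As in~\cite{KK26a}, the minimum can be replaced by a local search.
Call the coins that belong to edges \bfemph{loose} and the others \bfemph{fixed}, and write \(S_{a}(v) = \sum_{w \in N_{G}(v)} a_{w}\).

\begin{corollary}\label{cor:algorithm}
Place the coin of each edge on an end that minimizes \(S_{a}\).
While the ends of some edge have the same neighborhood sum, slide the coin of that edge to its other end.
After at most
\begin{equation*}
 \tfrac{1}{2}\,|E(G)|\,\Delta(G)^{2}
\end{equation*}
slides, the numbers of coins on the vertices form an additive coloring as in Theorem~\ref{thm:upper}.
\end{corollary}
\begin{proof}
By the count above, each slide lowers the number of clashing pairs by exactly one.
A loose coin on \(v\) clashes with \(S_{a}(v)\) fixed coins, so the number of clashing pairs that contain a fixed coin is at its minimum from the start.
The number of slides is therefore at most the initial number of clashing pairs of loose coins.
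There are \(|E(G)|\) loose coins, and each clashes with at most \(\Delta^{2}\) of them, since a vertex has at most \(\Delta\) neighbors and each holds at most \(\Delta\) loose coins.
Every such pair is counted twice, which gives the bound.
\end{proof}

For comparison, the bound in~\cite{KK26a} is \(|E(G)|(\Delta^{2} + 2\Delta)\) reversals, for \(a_{v} = 1\) and an arbitrary starting orientation.

\section{Tool and computational resource disclosure}

This note was written by Claude, an AI system made by Anthropic.
Its proofs involve no computer calculation.

\end{document}
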